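\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\dz}{{\mathbb Z}}
\newcommand{\dr}{{\mathbb R}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nin}{\noindent}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\rightarrow}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Homomorphism complexes and complete odd minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\zz$-index of the complex $\thom(K_2,G)$, increased by $2$, is a lower
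bound $\tau(G)$ for the chromatic number of a graph $G$. Simonyi and Zsb\'an
asked how large a complete odd minor is forced by $\tau(G)\geq t$. The best
known answer, due to Steiner, is $\lfloor t/2\rfloor+1$.

We prove that the answer is $t-O(t^{21/22})$. Thus the odd Hadwiger conjecture
holds asymptotically for the topological bound, although for the chromatic
number it fails by a constant factor. The same estimate holds for immersions
of complete graphs.

We also prove that $\tau(G)=O(\omega(G)\log^{10}q)$ whenever $G$ excludes
$K_q$ as an odd minor or as a subdivision. In particular, $\tau(G)\geq t$
forces a subdivision of a complete graph of order $\Omega(t/\log^{10}t)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main objects.} $\,$ \vspace{5pt}

All graphs in this paper are finite and simple. The {\it index} $\ind Y$ of a
free $\zz$-space $Y$ is the least $k$ for which there is a $\zz$-map from $Y$
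to the sphere $S^k$ with the antipodal action. We set $\ind\emptyset=-1$.

\begin{df}
The polyhedral complex $\thom(K_2,G)$ has one cell, a product of two
simplices, for each ordered pair $(A,B)$ of non-empty vertex sets such that
every vertex of $A$ is adjacent to every vertex of $B$. Exchanging $A$ and $B$
is a free $\zz$-action, and we set
\[\tau(G)=\ind\thom(K_2,G)+2.\]
\end{df}

This is one of the complexes $\thom(T,G)$ introduced by Lov\'asz and studied
by Babson and Kozlov in \cite{BK}. An $n$-coloring of $G$ induces a $\zz$-map
to $\thom(K_2,K_n)$, which is an antipodal $(n-2)$-sphere. Hence
$\chi(G)\geq\tau(G)$, and $\tau(K_t)=t$.

The number $\tau(G)$ is at least as large as the connectivity bound of
Lov\'asz \cite{Lo} and the Dol'nikov--K\v{r}\'{\i}\v{z} bound, see
\cite{MZ,DM}. By the work of Schultz \cite{Sc}, it is also at least as large as
the bounds which come from the Stiefel-Whitney classes of $\thom(K_m,G)$ and
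of $\thom(C_{2r+1},G)$. Our theorems therefore apply to all of these.

\begin{df}
An {\bf odd $K_r$ minor} of $G$ consists of $r$ disjoint trees in $G$ and a
2-coloring of their vertices, proper on each tree, such that every two trees
are joined by a monochromatic edge.

A {\bf strong immersion of $K_r$} consists of $r$ vertices and edge-disjoint
paths joining all pairs of them, with none of the $r$ vertices in the interior
of a path.
\end{df}

\subsection{Historic background and results.} $\,$ \vspace{5pt}

Hadwiger conjectured that $\chi(G)\geq t$ forces a $K_t$ minor, and Gerards
and Seymour conjectured that it forces an odd $K_t$ minor. K\"uhn, Sauermann,
Steiner and Wigderson \cite{KSSW} disproved the second conjecture by finding
graphs with no odd $K_t$ minor and chromatic number at least $(3/2-o(1))t$.
A counterexample to the first is given in the recent preprint \cite{OA}.

Simonyi and Zsb\'an \cite{SZ} studied the same statements with $\chi(G)$
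replaced by a topological lower bound. By the $K_{\ell,m}$-theorem
\cite{CLSW}, a graph with $\tau(G)\geq t$ contains
$K_{\lfloor t/2\rfloor,\lceil t/2\rceil}$. This says nothing about odd minors,
since a bipartite graph has no odd $K_3$ minor. Simonyi and Zsb\'an asked
whether $\tau(G)\geq t$ forces a complete odd minor of order $ct$ for some
$c>0$. Steiner showed that one can take $c=1/2$.

\begin{thm} {\rm (Steiner, \cite{St}).}
If $\tau(G)\geq t\geq2$, then $G$ has an odd $K_{\lfloor t/2\rfloor+1}$ minor.
\end{thm}

His proof needs only that the zigzag number, a combinatorial upper bound for
$\tau(G)$, is at least $t$. He pointed out the remaining factor of $2$, removed
it for Kneser and Schrijver graphs, and asked for tight results in general.
For odd minors he left this open even for the Dol'nikov--K\v{r}\'{\i}\v{z}
bound. Our main result removes the factor of $2$ for all graphs.

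\begin{thm}\label{thm:odd}
If $\tau(G)\geq t$, then $G$ has a complete odd minor of order at least
$t-O(t^{21/22})$.
\end{thm}

The graph $K_t$ shows that the leading constant is optimal, and \cite{KSSW}
shows that $\tau$ cannot be replaced by $\chi$. The problem is thus settled
asymptotically. We do not prove the exact statement, that $\tau(G)\geq t$
forces an odd $K_t$ minor, except in the range of Corollary~\ref{crl:hajos}.

The method applies to two related conjectures. The conjecture of Lescure and
Meyniel and of Abu-Khzam and Langston, see \cite{AL}, says that $\chi(G)\geq t$
forces an immersion of $K_t$. The conjecture of Haj\'os asks for a subdivision
of $K_t$. It was disproved by Catlin \cite{Ca}, and random graphs show that no
order larger than $O(\sqrt{t\log t})$ is forced \cite{EF}. When $\tau(G)\geq t$,
the $K_{\ell,m}$-theorem gives an immersion of order about $t/2$ and a
subdivision of order $\Omega(\sqrt t)$. We know of no better earlier estimates
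for general graphs.

\begin{thm}\label{thm:imm}
If $\tau(G)\geq t$, then $G$ has a strong immersion of a complete graph of
order at least $t-O(t^{21/22})$.
\end{thm}

We write $\omega(G)$ for the clique number of $G$.

\begin{thm}\label{thm:clique}
There is an absolute constant $c$ with the following property. If $q\geq3$,
and a non-empty graph $G$ has no odd $K_q$ minor or has no subdivision of
$K_q$, then
\[\tau(G)\leq c\,\omega(G)\ln^{10}q.\]
\end{thm}

Taking $q=t$ gives the following consequence.

\begin{crl}\label{crl:hajos}
Let $\tau(G)\geq t\geq3$. If $\omega(G)<t/(c\ln^{10}t)$, then $G$ has both an
odd $K_t$ minor and a subdivision of $K_t$. In any case, $G$ has a subdivision
of a complete graph of order $\Omega(t/\ln^{10}t)$.
\end{crl}

\subsection{Plan of the paper.} $\,$ \vspace{5pt}

All three theorems follow from Theorem~\ref{thm:frame}. It says that, in a
graph with an excluded odd minor or subdivision, almost all of $\tau(G)$ is
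accounted for by one nearly complete subgraph of a special shape, which we
call a frame.

In Section 2 we define frames and show that they bound the homology of the
complex of complete bipartite subgraphs. A similar configuration occurs in
Steiner's treatment of the Dol'nikov--K\v{r}\'{\i}\v{z} bound \cite{St}.

In Section 3 we collect the tools which we need from topology, from metric
geometry, and from structural graph theory.

Section 4 contains the main argument. Babson and Kozlov simplify $\thom$
complexes by enlarging a list of vertices to the largest list which its
neighbors allow. This is how they treat folds, and how they compare
$\thom(K_2,G)$ with the neighborhood complex \cite[Sections 4.1 and 5.1]{BK}.
Our argument has a step resembling this enlargement, in which a list
is replaced by the weight vector of largest entropy in a certain polytope.
This vector is determined, up to a small error, by few real parameters. At a
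small cost in the index we may then assume that the two enlarged lists of a
cell nearly coincide, and this produces a nearly complete subgraph.

In Section 5 we combine this with the structure theorems and deduce the
results stated above.

\section{Basic facts about bicliques and frames}

\subsection{Terminology.} $\,$ \vspace{5pt}

\nin $\circ$ We write $V=V(G)$, and $N(v)$ for the set of neighbors of $v$.
For $U\subseteq V$, we let $\bar e(U)$ be the number of unordered pairs of
distinct non-adjacent vertices in $U$.

\nin $\circ$ For $x\in\dr^V$ we write $x=x^+-x^-$, where $x^+$ and $x^-$ are
non-negative and have disjoint supports. The norm $\|\cdot\|$ is Euclidean,
inequalities between vectors are coordinatewise, and $\dr^S$ is a coordinate
subspace of $\dr^V$ for $S\subseteq V$.

\nin $\circ$ $\ck(G)$ is the closed cone of all $x\in\dr^V$ such that every
vertex of $\supp x^+$ is adjacent to every vertex of $\supp x^-$. The group
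$\zz$ acts by $x\mapsto-x$, and
\[\thom(K_2,G)=\{x\in\ck(G)\,|\,\|x^+\|_1=\|x^-\|_1=1\}.\]

\nin $\circ$ $\cb(G)=\{x\in\ck(G)\,|\,\|x\|_1=1\}$ is a subcomplex of the
boundary of the cross-polytope, with vertices $\pm v$. It is the box complex
${\sf B}_0(G)$ of \cite{MZ}.

\nin $\circ$ The neighborhood complex $\cn(G)$ is the space of all probability
vectors on $V$ whose support has a common neighbor.

\nin $\circ$ A continuous map $F$ is {\it odd} if $F(-x)=-F(x)$, and
{\it even} if $F(-x)=F(x)$. The {\it multiplicity} of a family of sets is the
largest number of its members with a common point.

\nin $\circ$ A {\it tree-decomposition} of $G$ assigns to each vertex $v$ a
non-empty subtree $T_v$ of a finite tree $T$, so that adjacent vertices get
intersecting subtrees. The {\it bag} at a node is the set of all $v$ for which
$T_v$ contains this node.

\nin $\circ$ All constants in the $O$-notation are absolute.

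\subsection{Frames.} $\,$ \vspace{5pt}

\begin{df}
A {\bf frame} is a triple $(C,A,B)$ of disjoint, possibly empty, vertex sets
such that $C$ is a clique, every vertex of $C$ is adjacent to every vertex of
$A$, and $|A|=|B|$. Its {\bf order} is $|C|+|A|$, and its {\bf defect} is
$\bar e(C\cup A\cup B)$.
\end{df}

Let $\rho(U)$ be the largest order of a frame contained in $U$. Taking
$C=\emptyset$, respectively deleting vertices one at a time, we see that
\begin{equation}\label{eq:rho}
|U|\leq2\rho(U)+1,\qquad \rho(U')\leq\rho(U)+|U'\sm U|.
\end{equation}

\begin{prop}\label{prop:frame}
Assume that $G$ has a frame of order $r$ and defect at most $e$, where
$e\geq1$. Then $G$ has
\begin{enumerate}
\item a complete odd minor of order at least $r-5e^{2/3}$;
\item a strong immersion of a complete graph of order at least $r-5\sqrt e$;
\item a clique of order at least $r^2/(r+2e)$.
\end{enumerate}
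\end{prop}

\pr Let $(C,A,B)$ be the frame.

(1) Put $s=|A|$. If $s\leq e^{2/3}$, the clique $C$ suffices. Otherwise
$s\geq2$, and we choose a uniformly random bijection $\pi:A\ra B$. Call
$a\in A$ bad if $a\pi(a)$ is not an edge. Call a pair $\{a,a'\}\subseteq A$
bad if neither $aa'$ nor $\pi(a)\pi(a')$ is an edge. The expected number of
bad vertices and bad pairs is at most
\[e/s+e^2\big/\tbinom s2\leq5e^{2/3}.\]
Fix $\pi$ with at most this many, and delete from $A$ all bad vertices and one
vertex of each bad pair. As trees take the single vertices of $C$ and the
edges $a\pi(a)$ for the remaining $a$. Give the first color to $C\cup A$ and
the second to $B$. Every two trees are joined by a monochromatic edge.

(2) At most $2\sqrt e$ vertices of $C\cup A$ have more than $\sqrt e$
non-neighbors in $C\cup A$. Discard them, and reserve a set $W$ of
$\lfloor2\sqrt e\rfloor+1$ of the others; if there are not enough, there is
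nothing to prove. At least $r-5\sqrt e$ vertices are left. Join the adjacent
pairs among them by their edges. Join the non-adjacent pairs $u,v$, one after
another, by paths $uwv$ with $w\in W$ on unused edges. A vertex $w$ is
unavailable to $u$ only if it is a non-neighbor of $u$, or has been used to
join $u$ to a non-neighbor. Hence at most $2\sqrt e<|W|$ vertices are excluded
at each step.

(3) Apply Tur\'an's theorem to $G[C\cup A]$. \qed

\subsection{Frames and homology.} $\,$ \vspace{5pt}

The next proof is the usual induction on links and deletions, as in \cite{Me}.
Homology has integer coefficients.

\begin{prop}\label{prop:hom}
For $U\subseteq V$ and $j\geq\rho(U)$ we have $\widetilde H_j(\cb(G[U]))=0$.
\end{prop}

\pr For $P,Q\subseteq V$, let $\cb(P,Q)$ be the subcomplex of $\cb(G)$ induced
on the vertices $+v$, $v\in P$, and $-v$, $v\in Q$. For $v\in P$, the link of
$+v$ in it is $\cb(P-v,Q\cap N(v))$. We get an exact sequence
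\begin{equation}\label{eq:link}
\widetilde H_{j-1}(\cb(P-v,Q))\ra\widetilde H_{j-1}(\cb(P,Q))\ra
\widetilde H_{j-2}(\cb(P-v,Q\cap N(v))).
\end{equation}

Assume that $\widetilde H_{j-1}(\cb(P,Q))\neq0$. The complex
$\cb(\emptyset,Q)$ is a simplex or is empty, so it has no reduced homology in
non-negative degrees. By \eqref{eq:link} and induction on $|P|$ we get
$|P|\geq j$. By symmetry, $|Q|\geq j$.

We show by induction on $|P|$ that there is a frame $(C,A,B)$ of order $j$
with $C\subseteq P\cap Q$, $A\subseteq Q$, and $B\subseteq P$. If
$P\cap Q=\emptyset$, take $C=\emptyset$ and any $j$-element sets $A\subseteq Q$
and $B\subseteq P$. Otherwise choose $v\in P\cap Q$. One of the outer groups
in \eqref{eq:link} is non-zero. If it is the left one, induction gives the
frame. If it is the right one, induction gives a frame of order $j-1$ with
$C\cup A\subseteq N(v)$ and $v\notin B$, and we add $v$ to $C$.

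The proposition is the case $P=Q=U$. \qed

\section{Tools from topology and graph theory}

\subsection{Upper bounds for the index.} $\,$ \vspace{5pt}

We use three standard facts about free $\zz$-actions on metric spaces, see
\cite{CF,Ma}.
\begin{enumerate}
\item[(I1)] If there is a $\zz$-map $Y\ra Y'$, then $\ind Y\leq\ind Y'$.
\item[(I2)] If $Y_1$ and $Y_2$ are invariant open sets, then
$\ind(Y_1\cup Y_2)\leq\ind Y_1+\ind Y_2+1$.
\item[(I3)] If $Y$ has a nowhere vanishing odd map to $\dr^n$ whose values
have at most $j$ non-zero coordinates, then $\ind Y\leq j-1$.
\end{enumerate}
The last fact holds because such a map leads to the $(j-1)$-skeleton of the
cross-polytope. The next statement is also classical, compare \cite{CF}.

\begin{prop}\label{prop:obs}
Let $E$ be a finite free $\zz$-CW complex, and let $d\geq0$ be an integer. If
$H_j(E)=0$ for all $j>d$, then $\ind E\leq d+1$.
\end{prop}

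\pr Let $j\geq d+2$, and let $M$ be a $\dz[\zz]$-module. By the universal
coefficient theorem,
\[H^j_{\zz}(E;\dz[\zz]\otimes M)\cong H^j(E;M)=0,\]
where $M$ is regarded as an abelian group. Let $M'$ be the kernel of the
surjection $\dz[\zz]\otimes M\ra M$. The long exact sequence shows that
$H^j_{\zz}(E;M)$ embeds in $H^{j+1}_{\zz}(E;M')$. Since $E$ has finite
dimension, descending induction gives $H^j_{\zz}(E;M)=0$ for all $M$ and all
$j\geq d+2$. The obstructions to a $\zz$-map $E\ra S^{d+1}$ lie in these
groups, see \cite[Section II.3]{tD}. \qed

\subsection{Dimension reduction.} $\,$ \vspace{5pt}

We say that a linear map $R$ {\it respects} a pair of vectors $h,h'$ if
\[\|h-h'\|\leq\|Rh-Rh'\|\leq2\|h-h'\|.\]
A suitably scaled matrix with $k$ rows and independent Gaussian entries fails
to respect a given pair with probability at most $2\exp(-\Omega(k))$. Hence
all pairs in a set of $n$ vectors are respected by some linear map to $\dr^k$
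with $k=O(\log n)$. This is the Johnson--Lindenstrauss lemma \cite{JL}.

We shall apply it to a finite net and then interpolate. This way of turning a
small net into a continuous encoding is known in approximation theory, see
\cite{CDPW}.

\begin{prop}\label{prop:enc}
Let $\cy$ be a metric space with a finite open cover $(W_i)$. Let
$h:\cy\ra\dr^n$ and $\varepsilon:\cy\ra\dr$ be arbitrary functions, and let
$h_i\in\dr^n$ satisfy $\|h(y)-h_i\|\leq\varepsilon(y)$ for all $y\in W_i$.
For every linear map $R:\dr^n\ra\dr^k$ there is a continuous map
$\Phi:\cy\ra\dr^k$ with the following property. If $\Phi(y)=\Phi(y')$, and $R$
respects all pairs from $\{h_i\,|\,y\in W_i\text{ or }y'\in W_i\}$, then
\[\|h(y)-h(y')\|\leq5(\varepsilon(y)+\varepsilon(y')).\]
\end{prop}

\pr Set $\Phi(y)=\sum_i\varphi_i(y)Rh_i$, where $(\varphi_i)$ is a partition
of unity subordinate to the cover. Choose $i,j$ with $y\in W_i$ and
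$y'\in W_j$. Every $h_{i'}$ with $y\in W_{i'}$ is within $2\varepsilon(y)$ of
$h_i$, so $\|\Phi(y)-Rh_i\|\leq4\varepsilon(y)$. The same holds for $y'$ and
$j$. Therefore
$\|h_i-h_j\|\leq\|Rh_i-Rh_j\|\leq4(\varepsilon(y)+\varepsilon(y'))$, and the
triangle inequality finishes the proof. \qed

\subsection{Structure theorems.} $\,$ \vspace{5pt}

We quote four results, each in a weakened form which is enough for us.

\begin{thm}\label{thm:str}
There is an integer $c_0\geq4$ such that the following statements hold for
every graph $G$ and every integer $q\geq3$.
\begin{enumerate}
\item {\rm (Thomas, \cite{Th}).} $G$ has a tree-decomposition such that any
two $j$-element subsets of one bag are joined by $j$ disjoint paths in $G$,
for every $j$.

\item {\rm (Gorsky, Seweryn, Wiederrecht, \cite{GSW}).} If $G$ has no $K_q$
minor, then it has a tree-decomposition in which the graph induced on each bag
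becomes, after deleting at most $q^{c_0}$ vertices, the union of a graph of
Euler genus at most $q^{c_0}$ and a graph of pathwidth at most $q^{c_0}$.

\item {\rm (Geelen, Gerards, Reed, Seymour, Vetta, \cite{GGRSV}).} Assume that
$G$ has no odd $K_q$ minor, and that the branch sets of a complete minor of
order $q^{c_0}$ are given. Then there is a set $Z$ of fewer than $8q$ vertices
such that a bipartite block of $G-Z$ meets all branch sets disjoint from $Z$.

\item {\rm (Erde, Wei{\ss}auer, \cite{EW}).} If $G$ has no subdivision of
$K_q$, then it has a tree-decomposition in which the graph induced on each bag
either has no complete minor of order $q^{c_0}$, or has maximal degree at most
$q^{c_0}$ after deleting at most $q^{c_0}$ vertices.
\end{enumerate}
\end{thm}

Part (1) is a property of lean tree-decompositions. Part (2) is the structure
theorem of Robertson and Seymour with polynomial bounds; the graph of small
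pathwidth is the union of the vortices.

\section{Covers of the space of bicliques}\label{s4}

Throughout this section we fix a graph $G$, an integer $t\geq4$, and real
numbers $0<\theta\leq1/2$ and $D\geq1$. We let $r$ be the largest order of a
frame of defect at most $Dt$, and we assume that $r<t$. By \eqref{eq:rho},
every $U\subseteq V$ satisfies
\begin{equation}\label{eq:hyp}
\bar e(U)\leq Dt\quad\Longrightarrow\quad\rho(U)\leq r
\quad\Longrightarrow\quad|U|<2t.
\end{equation}
We work in the compact free $\zz$-space
\[X=\{x\in\ck(G)\,|\,\max(\|x\|_\infty,\|x\|_1/(4t))=1\}.\]
Radial projection maps $\thom(K_2,G)$ to $X$, so $\tau(G)\leq\ind X+2$.

\subsection{Simple covers and the index.} $\,$ \vspace{5pt}

\begin{df}
An invariant open set $O\subseteq X$ is {\bf split} if it is the disjoint
union of an open set $W$ and of $-W$. It is {\bf tame} if there is
$U\subseteq V$ with $\rho(U)\leq r$, such that
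\[\sum_{v\notin U}|x_v|<\theta^2t\quad\text{for all }x\in O.\]
It is {\bf simple} if it is split or tame.
\end{df}

An invariant open subset of a simple set is simple, and every point of $X$
lies in a split set. For a closed invariant set $Y\subseteq X$, let $\mu(Y)$
be the least multiplicity of a finite family of simple sets covering $Y$. For
$S\subseteq V$ we write $\mu(S)=\mu(X\cap\dr^S)$, and we let $\mu_n$ be the
maximum of $\mu(S)$ over all $S$ with $|S|\leq n$.

\begin{prop}\label{prop:glue}
We have $\ind X\leq r+6\theta t+2\mu(V)$.
\end{prop}

\pr Put $m=\mu(V)$, and fix a cover of $X$ by simple sets with multiplicity
$m$. Let $Y_0$ be the union of its split members $W_i\cup-W_i$. The odd map
with coordinates $\dist(x,X\sm W_i)-\dist(-x,X\sm W_i)$ does not vanish on
$Y_0$. By (I3), $\ind Y_0\leq m-1$.

Let $O_i$ be the remaining members, which are tame, and let $U_i$ be the
corresponding vertex sets. We may assume that there is at least one. Put
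$Y=\bigcup_iO_i$. By \eqref{eq:hyp}, every $x\in Y$ has $\|x\|_1<3t$, and
hence $\|x\|_\infty=1$. An even partition of unity gives an even map
$p:Y\ra\Sigma$ to the nerve of $(O_i)$, and $\dim\Sigma\leq m-1$. For a point
$z\in\Sigma$ with barycentric coordinates $z_i$, set
\[w_v(z)=\sum_{i:\,v\notin U_i}z_i,\qquad U(z)=\{v\in V\,|\,w_v(z)\leq\theta\}.\]
Since
\[\sum_iz_i\,|U(z)\sm U_i|=\sum_{v\in U(z)}w_v(z)\leq\theta|U(z)|,\]
some $i$ satisfies $|U(z)\sm U_i|\leq\theta|U(z)|$. It follows that
$|U(z)|\leq2|U_i|<4t$, and \eqref{eq:rho} gives
\begin{equation}\label{eq:Uz}
\rho(U(z))\leq r+4\theta t.
\end{equation}

Subdivide $\Sigma$ into convex cells by the hyperplanes $w_v=\theta$. On the
interior of a cell $\sigma$ the set $U(z)$ has a constant value $U_\sigma$,
and this value can only grow on passing to a face. Thus
\[E=\bigcup_\sigma\sigma\times\cb(G[U_\sigma])\]
is a finite free $\zz$-complex, with the action on the second factor, and its
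fiber over $z$ is $\cb(G[U(z)])$. Let $E_i$ be its part over the $i$-skeleton
of the subdivision. Then
\[H_j(E_i,E_{i-1})=\bigoplus_{\dim\sigma=i}H_{j-i}(\cb(G[U_\sigma])).\]
By Proposition~\ref{prop:hom} and \eqref{eq:Uz}, these groups vanish for
$j>m-1+r+4\theta t$. So does $H_j(E)$, and Proposition~\ref{prop:obs} gives
$\ind E\leq m+r+4\theta t$.

Define an odd map $\xi:Y\ra\ck(G)$ by
\[\xi(x)_v=x_v\cdot\max(\theta-w_v(p(x)),0).\]
On the open set $Y_1=\{x\in Y\,|\,\xi(x)\neq0\}$, the formula
$x\mapsto(p(x),\xi(x)/\|\xi(x)\|_1)$ defines a $\zz$-map to $E$. Hence
$\ind Y_1\leq m+r+4\theta t$.

If $\xi(x)=0$, then
\[\theta\|x\|_1\leq\sum_v|x_v|w_v(p(x))=\sum_ip(x)_i\sum_{v\notin U_i}|x_v|
<\theta^2t.\]
So $x$ lies in the open set $Y_2=\{x\in Y\,|\,\|x\|_1<\theta t\}$. On $Y_2$
consider the odd map with coordinates $x_v\cdot\max(|x_v|-1/2,0)$. It does not
vanish, because $\|x\|_\infty=1$, and it has fewer than $2\theta t$ non-zero
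coordinates. By (I3), $\ind Y_2\leq2\theta t-1$.

Applying (I2) to $X=Y_0\cup Y_1\cup Y_2$ gives the result. \qed

\subsection{Fibers and tree-decompositions.} $\,$ \vspace{5pt}

It remains to estimate $\mu(V)$. We shall do this with the following two rules.

\begin{prop}\label{prop:rules}
Let $Y\subseteq X$ be closed and invariant.
\begin{enumerate}
\item If $F:Y\ra\dr^k$ is odd, then $\mu(Y)\leq\mu(F^{-1}(0))+k$.
\item Let $P=\dr^k$, or let $P$ be a finite tree and $k=1$. If $p:Y\ra P$ is
even, then $\mu(Y)\leq(k+1)\max_z\mu(p^{-1}(z))$.
\end{enumerate}
\end{prop}

\pr (1) Extend $F$ to $X$ by the Tietze theorem, and take the odd part of the
extension. The $k$ sets $\{F_j\neq0\}$ are split, and they cover
$Y\sm F^{-1}(0)$.

(2) Since $P$ is an absolute retract, $p$ extends to an even map
$\tilde p:X\ra P$. For each $z\in p(Y)$ choose an optimal cover of $p^{-1}(z)$.
By compactness it also covers $p^{-1}(W_z)$, for some neighborhood $W_z$ of
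$z$. Cover $p(Y)$ by finitely many open sets $W\subseteq P$, with multiplicity
at most $k+1$, each contained in some $W_z$. For each $W$, intersect the
members of the corresponding cover with $\tilde p^{-1}(W)$. Together these sets
form the required cover of $Y$. \qed

\begin{prop}\label{prop:tree}
For every $S\subseteq V$ and every tree-decomposition of $G[S]$ we have
\[\mu(S)+1\leq2\max_\beta\,(\mu(\beta)+1),\]
where $\beta$ runs over the bags.
\end{prop}

\pr Let $\Lambda=\bigcup_\beta\dr^\beta$. By the Helly property of subtrees, a
vector $x\in\dr^S$ lies in $\Lambda$ if and only if the subtrees $T_v$,
$v\in\supp x$, intersect pairwise.

Let $x\in X\cap\dr^S$. Every subtree of a vertex of $\supp x^+$ meets every
subtree of a vertex of $\supp x^-$. If two of the former are disjoint, then all
of the latter contain the path between them. So at least one of $x^+,x^-$ lies
in $\Lambda$, and if both do, then so does $x$. Consequently the odd function
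$\dist(x^+,\Lambda)-\dist(x^-,\Lambda)$ has zero set $X\cap\Lambda$, and
$\mu(S)\leq\mu(X\cap\Lambda)+1$.

Regard $T$ as a metric tree with edges of length $1$. Fix $z_0\in T$ and
$\varepsilon>0$. For $x\in X\cap\Lambda$, the function
\[z\mapsto\sum_{v\in S}|x_v|\dist(z,T_v)+\varepsilon\dist(z,z_0)^2\]
is strictly convex along the paths of $T$. It has a unique minimum point
$p(x)$, and $p$ is continuous and even. Evaluating at a common point of the
subtrees $T_v$, $v\in\supp x$, we see that the minimum is at most
$\varepsilon|V(T)|^2$.

Given $z\in T$, let $\beta$ be the bag at a node nearest to $z$. Then
$\dist(z,T_v)\geq1/2$ for $v\notin\beta$, so every $x\in p^{-1}(z)$ satisfies
$\sum_{v\notin\beta}|x_v|\leq2\varepsilon|V(T)|^2$. Fix an optimal cover of
$X\cap\dr^\beta$ for each bag. By compactness, if $\varepsilon$ is small
enough, each of these covers contains all points of $X$ which satisfy the
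corresponding inequality. Then $\mu(p^{-1}(z))\leq\mu(\beta)$, and we apply
Proposition~\ref{prop:rules}(2). \qed

\begin{crl}\label{crl:parts}
If $S$ is partitioned into $j$ sets, each inducing a graph of treewidth less
than $w$, then $\mu(S)+1\leq2^j(\mu_{jw}+1)$.
\end{crl}

\pr Take a tree-decomposition of the first part with bags of size at most $w$,
add all the other parts to every bag, and apply Proposition~\ref{prop:tree}.
Repeat this inside each new bag with the second part, and so on. \qed

\subsection{Sets with few vertices.} $\,$ \vspace{5pt}

The next proposition is the central step. The sampling in its proof is
Maurey's empirical method \cite{Pi}.

\begin{prop}\label{prop:small}
For $n\geq3$ we have $\mu_n=O\big(\ln n+\theta^{-8}(t/D)\ln^6n\big)$.
\end{prop}

\pr Let $S\subseteq V$ with $1\leq|S|\leq n$. Set
\[\ell=\ln n,\qquad\gamma=\frac{\theta}{2000},\qquad
\kappa=\frac{\ell}{\gamma^2},\qquad\Delta=\frac{D}{512\kappa^2}.\]
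Let $M$ be the symmetric $S\times S$ matrix with $M_{uv}=0$ if $uv$ is an edge,
and $M_{uv}=1$ otherwise; in particular $M_{vv}=1$. Then
\begin{equation}\label{eq:bic}
\langle x^-,Mx^+\rangle=0\quad\text{for all }x\in X\cap\dr^S.
\end{equation}

\vspace{5pt}\nin {\it Step 1: the enlargement.}
For a non-negative $y\in\dr^S$ set
\[b(y)=My+\Delta{\bf1},\qquad P(y)=\{z\in\dr^S\,|\,z\geq0,\ Mz\leq\kappa\,b(y)\}.\]
The set $P(y)$ is compact and convex. It contains $\kappa y$ and a strictly
positive vector, and it is closed under decreasing coordinates towards $0$.
Let $a=a(y)$ maximize the strictly concave function $\sum_vz_v(1-\ln z_v)$ on
$P(y)$. The derivative of each summand is $-\ln z_v$, which is infinite at $0$
and negative beyond $1$. Hence $0<a_v\leq1$ for all $v$. Set
\[L_v(y)=-\ln a_v\geq0,\qquad h_v(y)=\sqrt{a_v},\qquad
\nu(y)=t+\|a\|_1=t+\|h(y)\|^2.\]
We omit the argument $y$ when it is clear. We have
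\begin{equation}\label{eq:opt}
\langle z,L\rangle\leq\langle a,L\rangle\leq\ell\nu\quad\text{for all }z\in P(y).
\end{equation}
The first inequality is the optimality of $a$. The second follows by summing
$-a_v\ln a_v\leq a_v\ln n+1/n$. Taking $z=\kappa y$ gives
\begin{equation}\label{eq:cov}
\langle y,L(y)\rangle\leq\gamma^2\nu(y).
\end{equation}

For $x\in X\cap\dr^S$ write $a^\pm=a(x^\pm)$. Using first $a^-\in P(x^-)$, and
then $a^+\in P(x^+)$ and \eqref{eq:bic}, we get
\begin{equation}\label{eq:near}
\begin{split}
\langle a^+,Ma^-\rangle
&\leq\kappa\langle x^-,Ma^+\rangle+\kappa\Delta\|a^+\|_1\\
&\leq\kappa^2\Delta\|x^-\|_1+\kappa\Delta\|a^+\|_1
\leq4\kappa^2\Delta\,\nu(x^+).
\end{split}
\end{equation}

\vspace{5pt}\nin {\it Step 2: stability.}
Assume that
\begin{equation}\label{eq:close}
|b(y')_u-b(y)_u|<\frac{b(y)_u}{2\kappa}\quad\text{for all }u\in S.
\end{equation}
We use primes for the data of $y'$. Each of $b,b'$ is at most $1+1/\kappa$
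times the other. Hence $a'/(1+1/\kappa)\in P(y)$ and $a/(1+1/\kappa)\in P(y')$,
and \eqref{eq:opt} yields
\[\langle a'-a,L\rangle\leq\gamma^2\nu,\qquad
\langle a-a',L'\rangle\leq\gamma^2\nu'.\]
For positive numbers,
$(\alpha'-\alpha)(\ln\alpha'-\ln\alpha)\geq4(\sqrt{\alpha'}-\sqrt\alpha)^2$, by
the Cauchy--Schwarz inequality applied to $\int_\alpha^{\alpha'}u^{-1/2}du$.
Adding the two estimates, we obtain $4\|h-h'\|^2\leq\gamma^2(\nu+\nu')$. Since
$|\sqrt{\nu'}-\sqrt\nu|\leq\|h-h'\|$, it follows that
\begin{equation}\label{eq:stab}
\|h(y)-h(y')\|\leq2\gamma\sqrt{\nu(y)}.
\end{equation}

\vspace{5pt}\nin {\it Step 3: encoding by few parameters.}
Let $\cy=\{y\in[0,1]^S\,|\,\|y\|_1\leq4t\}$, and set
$s=\lceil96\,t\ell\kappa^2/\Delta\rceil$. Let $y_i$ run over all sums of $s$
terms, each of which is $0$ or $4t/s$ times a standard basis vector of $\dr^S$.
There are at most $(n+1)^s$ such vectors. Let $W_i$ be the open set of all
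$y\in\cy$ for which \eqref{eq:close} holds with $y'=y_i$.

The sets $W_i$ cover $\cy$. Indeed, given $y$, choose the $s$ terms of $y'$
independently, taking the basis vector of $v$ with probability $y_v/(4t)$.
Then $(My')_u$ is a sum of independent variables with values in $\{0,4t/s\}$,
and its mean is $(My)_u\leq b(y)_u$. By Bernstein's inequality,
\eqref{eq:close} fails at $u$ with probability at most
\[2\exp\Big(-\frac{s\,b(y)_u}{48\,t\kappa^2}\Big)\leq\frac2{n^2},\]
because $b(y)_u\geq\Delta$. The sum of these probabilities is less than $1$.

Choose a linear map to $\dr^k$ which respects all pairs of the vectors
$h(y_i)$, where
\[k=O(s\ell)=O(\ell+\theta^{-8}(t/D)\ell^6).\]
By \eqref{eq:stab}, Proposition~\ref{prop:enc} applies with
$\varepsilon=2\gamma\sqrt\nu$, and gives a continuous map $\Phi:\cy\ra\dr^k$.
If $\Phi(y)=\Phi(y')$, then $\|h-h'\|\leq20\gamma\max(\sqrt\nu,\sqrt{\nu'})$.
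In particular, $\sqrt\nu$ and $\sqrt{\nu'}$ differ by a factor of at most $2$.
Thus $\Phi(y)=\Phi(y')$ implies
\begin{equation}\label{eq:fib}
\|h(y)-h(y')\|\leq40\gamma\sqrt{\nu(y)}\qquad\text{and}\qquad\nu(y')\leq4\nu(y).
\end{equation}

\vspace{5pt}\nin {\it Step 4: the fibers.}
Apply Proposition~\ref{prop:rules}(1) to the odd map $\Phi(x^+)-\Phi(x^-)$ on
$X\cap\dr^S$. On its zero set the map $\Phi(x^+)$ is even, and we apply
Proposition~\ref{prop:rules}(2) to it. We get $\mu(S)\leq2k+1$, as required,
provided that every non-empty set of the form
\[Y=\{x\in X\cap\dr^S\,|\,\Phi(x^+)=\Phi(x^-)=\zeta\}\]
is contained in a single tame set.

Fix $x\in Y$, and put $\nu=\nu(x^+)$. Let $g$ be the coordinatewise minimum of
$h(x^+)$ and $h(x^-)$, and let $z_v=g_v^2$. By \eqref{eq:fib},
\begin{equation}\label{eq:g}
\|h(x^+)-g\|\leq40\gamma\sqrt\nu\leq\tfrac12\sqrt\nu,
\end{equation}
and so $\nu\leq4(t+\|z\|_1)$. Since $z\leq a^+$ and $z\leq a^-$,
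\eqref{eq:near} gives
\begin{equation}\label{eq:zz}
\langle z,Mz\rangle\leq16\kappa^2\Delta(t+\|z\|_1)=\frac D{32}(t+\|z\|_1).
\end{equation}

We claim that $\|z\|_1\leq3t$. Otherwise put $\alpha=3t/\|z\|_1<1$, and form a
random set $U'$ by including each $v$ independently with probability
$\alpha z_v$. Its size has mean $3t$ and variance at most $3t$. So $|U'|<2t$
has probability at most $3/t\leq3/4$. By \eqref{eq:zz}, the mean of
$\bar e(U')$ is at most $\alpha^2\langle z,Mz\rangle/2\leq Dt/16$. So
$\bar e(U')>Dt$ has probability at most $1/16$. Some outcome has $|U'|\geq2t$
and $\bar e(U')\leq Dt$, which contradicts \eqref{eq:hyp}.

Hence $\nu\leq16t$ and $\langle z,Mz\rangle\leq Dt/8$. Set
$U=\{v\in S\,|\,g_v\geq1/2\}$. Each non-adjacent pair in $U$ contributes at
least $1/8$ to $\langle z,Mz\rangle$. Thus $\bar e(U)\leq Dt$, and
$\rho(U)\leq r$.

Finally, let $y$ be the positive or the negative part of any point of $Y$. By
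\eqref{eq:fib} and \eqref{eq:g}, we have $\nu(y)\leq64t$ and
$\|h(y)-g\|\leq320\gamma\sqrt t$. So at most $16\cdot320^2\gamma^2t$ vertices
$v\in S\sm U$ satisfy $h_v(y)\geq3/4$. All the other vertices of $S\sm U$
satisfy $L_v(y)>\ln(16/9)>1/2$. By \eqref{eq:cov} and $y\leq{\bf1}$,
\[\sum_{v\notin U}y_v\leq(16\cdot320^2+128)\gamma^2t<2\cdot10^6\gamma^2t
=\theta^2t/2.\]
Therefore $Y$ is contained in the tame set
$\{x'\in X\,|\,\sum_{v\notin U}|x'_v|<\theta^2t\}$. \qed

\subsection{Sets of bounded degree.} $\,$ \vspace{5pt}

This subsection is needed only for the statements about subdivisions and
immersions.

\begin{prop}\label{prop:nbd}
Let $H$ be a graph of maximal degree at most $d$, where $d\geq3$. There is a
continuous map $\Psi:\cn(H)\ra\dr^k$, with $k=O(\ln^4d)$, which has the
following property. If $\Psi(y)=\Psi(y')$, and the supports of $y$ and $y'$
are at distance at most $6$ in $H$, then they are at distance at most $2$.
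\end{prop}

\pr Let $J$ be the adjacency matrix of $H$, let
$\lambda=\lceil\log_2(100d)\rceil$, and set $h(y)_u=((Jy)_u)^\lambda$. The
support of $y\in\cn(H)$ has a common neighbor. Hence $\|h(y)\|\geq1$, and $Jy$
has at most $d^2$ non-zero coordinates.

Let $y_i$ run over those points of $\cn(H)$ whose coordinates are multiples of
$1/s$. Let $W_i$ be the open set of all $y$ with $\supp y_i\subseteq\supp y$
and $\|Jy-Jy_i\|_\infty<1/(200\lambda)$. Sampling $s$ vertices from $y$ and
using Hoeffding's inequality, we see that these sets cover $\cn(H)$ for some
$s=O(\lambda^2\ln d)$.

Let $y\in W_i$. If $(Jy)_u\geq1/3$, then
$|h(y_i)_u-h(y)_u|\leq(\exp(3/200)-1)h(y)_u\leq h(y)_u/40$. Otherwise both
numbers are at most $2^{-\lambda}\leq1/(100d)$. Hence
\[\|h(y)-h(y_i)\|\leq\|h(y)\|/40+1/100\leq\|h(y)\|/20.\]

Let $R$ be a Gaussian matrix with $k$ rows, whose columns are indexed by
$V(H)$. For each pair $y_i,y_j$ with supports at distance at most $10$,
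consider the event that $R$ does not respect $h(y_i),h(y_j)$. It depends on at
most $2d^2$ columns, and each column is involved in $d^{O(s)}$ such events. By
the Lov\'asz local lemma \cite{AS}, all these events can be avoided for some
$k=O(s\ln d)=O(\ln^4d)$.

Let $\Psi$ be given by Proposition~\ref{prop:enc}, with
$\varepsilon(y)=\|h(y)\|/20$, and let $y,y'$ be as in the statement. Supports
have diameter at most $2$, so $R$ respects all the relevant pairs, and
\[\|h(y)-h(y')\|\leq(\|h(y)\|+\|h(y')\|)/4.\]
This is impossible if $h(y)$ and $h(y')$ have disjoint supports. So some
vertex has a neighbor in both $\supp y$ and $\supp y'$. \qed

\begin{crl}\label{crl:deg}
Let $d\geq3$ and $Z\subseteq S\subseteq V$. If $|Z|\leq d$, and $G[S\sm Z]$
has maximal degree at most $d$, then $\mu(S)=O\big((\mu_{d^9}+1)\ln^4d\big)$.
\end{crl}

\pr Put $H=G[S\sm Z]$. On $X\cap\dr^S$, apply the two parts of
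Proposition~\ref{prop:rules} to the odd function $\sum_{v\in V(H)}x_v$ and to
the even function $\frac12\sum_{v\in V(H)}|x_v|$. It is enough to treat the set
on which the first is $0$ and the second has a fixed value $\alpha$. If
$\alpha=0$, this set lies in $\dr^Z$.

If $\alpha>0$, the restrictions of $x^\pm/\alpha$ to $V(H)$ are points
$y^\pm(x)\in\cn(H)$. Apply Proposition~\ref{prop:rules} again, to
$\Psi(y^+)-\Psi(y^-)$ and then to $\Psi(y^+)$. At the cost of a summand $k$ and
a factor $k+1$, we are reduced to a set $Y$ on which
$\Psi(y^+)=\Psi(y^-)=\zeta$.

Call two points of $\Psi^{-1}(\zeta)$ equivalent if their supports are at
distance at most $2$. By Proposition~\ref{prop:nbd} this relation is
transitive. Its classes are open in $\Psi^{-1}(\zeta)$, and $y^+(x)$ is
equivalent to $y^-(x)$. Numbering the classes, we get a locally constant even
function on $Y$. Each of its fibers is supported on the union of $Z$ and a ball
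of radius $7$ in $H$. This union has at most $d^9$ vertices, and one more
application of Proposition~\ref{prop:rules}(2) ends the proof. \qed

\section{Graphs with an excluded odd minor or subdivision}

\subsection{The existence of a large frame with small defect.} $\,$ \vspace{5pt}

We now reduce the whole graph to sets of polynomial size, by using several
tree-decompositions in succession. This is in the spirit of the orthogonal
tree-decompositions of \cite{DJMNW}.

\begin{thm}\label{thm:frame}
There is an absolute constant $c_1\geq1$ with the following property. Let
$q\geq3$ and $t\geq4$ be integers, and let $0<\theta\leq1/2$ and $D\geq1$.
Assume that $\tau(G)\geq t$, and that $G$ has no odd $K_q$ minor or has no
subdivision of $K_q$. Then $G$ has a frame of defect at most $Dt$ and of order
at least
\[t-6\theta t-c_1(1+\theta^{-8}t/D)\ln^{10}q.\]
\end{thm}

\pr Let $r$ be the largest order of a frame of defect at most $Dt$. We may
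assume that $r<t$, so Section~\ref{s4} applies. By Proposition~\ref{prop:glue},
\[t\leq r+6\theta t+2\mu(V)+2.\]
In view of Proposition~\ref{prop:small}, it is enough to prove that
\begin{equation}\label{eq:goal}
\mu(V)=O\big((\mu_n+1)\ln^4q\big)\quad\text{for some }n=q^{O(1)}.
\end{equation}
Put $p=q^{c_0}$, and let $n$ be a sufficiently large fixed power of $q$.

First consider a set $S$ such that $G[S]$ has no $K_p$ minor. Let $\beta$ be a
bag of the decomposition of $G[S]$ from Theorem~\ref{thm:str}(2). Write
$G[\beta]-Z=G_0\cup G_1$, where $|Z|$, the Euler genus of $G_0$, and the
pathwidth of $G_1$ are at most $p^{c_0}$. Adding isolated vertices, we may
assume that $V(G_0)=V(G_1)=\beta\sm Z$. Delete vertices of degree at most $6$
from $G_0$ as long as possible, and let $Z'$ be the set which remains. Euler's
formula gives $7|Z'|/2\leq3|Z'|+3p^{c_0}$, so $|Z'|\leq6p^{c_0}$.

The graph $G_0-Z'$ is $7$-colorable, and each color class induces in $G$ a
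subgraph of $G_1$. Adding $Z\cup Z'$ to one class, we partition $\beta$ into
seven sets which induce graphs of treewidth at most $8p^{c_0}$. By
Corollary~\ref{crl:parts} and Proposition~\ref{prop:tree},
\begin{equation}\label{eq:minor}
\mu(S)+1\leq2^8(\mu_n+1)\quad\text{if $G[S]$ has no $K_p$ minor.}
\end{equation}

Assume that $G$ has no subdivision of $K_q$. Every bag of the decomposition
from Theorem~\ref{thm:str}(4) is handled by \eqref{eq:minor} or by
Corollary~\ref{crl:deg}. Proposition~\ref{prop:tree} then gives
\eqref{eq:goal}.

Assume now that $G$ has no odd $K_q$ minor. Let $\beta$ be a bag of the
decomposition from Theorem~\ref{thm:str}(1). If $G[\beta]$ has no $K_p$ minor,
we use \eqref{eq:minor}. Otherwise we apply Theorem~\ref{thm:str}(3) to $G$ and
to $p$ branch sets contained in $\beta$. We get a set $Z$ with $|Z|<8q$, and a
bipartite block of $G-Z$ whose vertex set $Q$ satisfies
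$|Q\cap\beta|\geq p-8q>8q$.

Let $H$ be a component of $G-Z-Q$. Since $Q$ spans a block, $H$ has at most one
neighbor in $Q$. Thus $H$ has at most $8q$ neighbors outside itself, and there
are no $8q+1$ disjoint paths from $H$ to $Q$. By the choice of the
decomposition, $H$ has at most $8q$ vertices in $\beta$. It follows that
$G[\beta\sm Q]$ has treewidth less than $16q$. The set $\beta\cap Q$ is a union
of two independent sets, so Corollary~\ref{crl:parts} gives
$\mu(\beta)+1\leq8(\mu_n+1)$. Again Proposition~\ref{prop:tree} gives
\eqref{eq:goal}. \qed

\subsection{Odd minors, immersions, and cliques.} $\,$ \vspace{5pt}

\nin {\bf Proof of Theorems~\ref{thm:odd} and~\ref{thm:imm}. }
We may assume that $t$ is large. For Theorem~\ref{thm:odd} we may assume that
$G$ has no odd $K_t$ minor. For Theorem~\ref{thm:imm} we may assume that $G$
has no subdivision of $K_t$, since a subdivision is a strong immersion. Apply
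Theorem~\ref{thm:frame} with
\[q=t,\qquad\theta=t^{-1/22},\qquad D=\theta^{-9}\ln^{10}t.\]
We obtain a frame of order at least $t-O(t^{21/22})$ and of defect at most
$e=t^{31/22}\ln^{10}t$. Since $31/33<21/22$, we have
$\sqrt e\leq e^{2/3}=O(t^{21/22})$. Both theorems now follow from
Proposition~\ref{prop:frame}. \qed \vspace{5pt}

\nin {\bf Proof of Theorem~\ref{thm:clique}. }
Put $t=\tau(G)$. If $t<4c_1\ln^{10}q$, there is nothing to prove. Otherwise
apply Theorem~\ref{thm:frame} with $\theta=1/24$ and
$D=4c_1\theta^{-8}\ln^{10}q$. We get a frame of order at least $t/4$ and of
defect at most $Dt$. By Proposition~\ref{prop:frame}(3),
$\omega(G)\geq t/(4+32D)$. \qed

\begin{rem}
Taking $q=|V(G)|+1$ in Theorem~\ref{thm:clique} bounds $\tau(G)$, for
triangle-free $G$, by a power of $\log|V(G)|$. Estimates of this kind are
closely tied to lower bounds for the size of triangulations of real projective
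spaces, and we claim no priority for this special case.
\end{rem}

\begin{rem}
The exponents $21/22$ and $10$ have not been optimized. We do not know whether
the error term in Theorem~\ref{thm:odd} can be removed, whether $\tau(G)$ can
be replaced there by the zigzag number, or whether $\tau(G)\geq t$ forces a
subdivision of a complete graph of order $\Omega(t)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} F.N.\ Abu-Khzam, M.A.\ Langston, {\it Graph coloring and the
immersion order}, in: Computing and Combinatorics, Lecture Notes in Comput.\
Sci.\ {\bf 2697}, Springer, 2003, 394--403.

\bibitem{AS} N.\ Alon, J.H.\ Spencer, {\it The probabilistic method}, fourth
edition, Wiley, 2016.

\bibitem{BK} E.\ Babson, D.N.\ Kozlov, {\it Complexes of graph homomorphisms},
Israel J.\ Math.\ {\bf 152} (2006), 285--312.

\bibitem{Ca} P.A.\ Catlin, {\it Haj\'os' graph-coloring conjecture: variations
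and counterexamples}, J.\ Combin.\ Theory Ser.\ B {\bf 26} (1979), 268--274.

\bibitem{CDPW} A.\ Cohen, R.\ DeVore, G.\ Petrova, P.\ Wojtaszczyk, {\it Optimal
stable nonlinear approximation}, Found.\ Comput.\ Math.\ {\bf 22} (2022),
607--648.

\bibitem{CF} P.E.\ Conner, E.E.\ Floyd, {\it Fixed point free involutions and
equivariant maps}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 66} (1960), 416--441.

\bibitem{CLSW} P.\ Csorba, C.\ Lange, I.\ Schurr, A.\ Wassmer, {\it Box
complexes, neighborhood complexes, and the chromatic number}, J.\ Combin.\
Theory Ser.\ A {\bf 108} (2004), 159--168.

\bibitem{DM} H.R.\ Daneshpajouh, F.\ Meunier, {\it Box complexes: at the
crossroad of graph theory and topology}, Discrete Math.\ {\bf 348} (2025);
arXiv:2307.00299.

\bibitem{tD} T.\ tom Dieck, {\it Transformation groups}, de Gruyter, 1987.

\bibitem{DJMNW} V.\ Dujmovi\'c, G.\ Joret, P.\ Morin, S.\ Norin, D.R.\ Wood,
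{\it Orthogonal tree decompositions of graphs}, SIAM J.\ Discrete Math.\
{\bf 32} (2018), 839--863.

\bibitem{EW} J.\ Erde, D.\ Wei{\ss}auer, {\it A short derivation of the structure
theorems for graphs with excluded topological minors}, SIAM J.\ Discrete Math.\
{\bf 33} (2019), 1654--1661.

\bibitem{EF} P.\ Erd\H{o}s, S.\ Fajtlowicz, {\it On the conjecture of Haj\'os},
Combinatorica {\bf 1} (1981), 141--143.

\bibitem{GGRSV} J.\ Geelen, B.\ Gerards, B.\ Reed, P.\ Seymour, A.\ Vetta,
{\it On the odd-minor variant of Hadwiger's conjecture}, J.\ Combin.\ Theory
Ser.\ B {\bf 99} (2009), 20--29.

\bibitem{GSW} M.\ Gorsky, M.T.\ Seweryn, S.\ Wiederrecht, {\it Polynomial bounds
for the Graph Minor Structure Theorem}, Proceedings of FOCS 2025;
arXiv:2504.02532.

\bibitem{JL} W.B.\ Johnson, J.\ Lindenstrauss, {\it Extensions of Lipschitz
mappings into a Hilbert space}, Contemp.\ Math.\ {\bf 26} (1984), 189--206.

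\bibitem{KSSW} M.\ K\"uhn, L.\ Sauermann, R.\ Steiner, Y.\ Wigderson,
{\it Disproof of the Odd Hadwiger Conjecture}, preprint, 2025.

\bibitem{Lo} L.\ Lov\'asz, {\it Kneser's conjecture, chromatic number, and
homotopy}, J.\ Combin.\ Theory Ser.\ A {\bf 25} (1978), 319--324.

\bibitem{Ma} J.\ Matou\v{s}ek, {\it Using the Borsuk-Ulam theorem}, Springer,
2003.

\bibitem{MZ} J.\ Matou\v{s}ek, G.M.\ Ziegler, {\it Topological lower bounds for
the chromatic number: a hierarchy}, Jahresber.\ Deutsch.\ Math.-Verein.\
{\bf 106} (2004), 71--90.

\bibitem{Me} R.\ Meshulam, {\it Domination numbers and homology}, J.\ Combin.\
Theory Ser.\ A {\bf 102} (2003), 321--330.

\bibitem{OA} OpenAI, {\it A counterexample to Hadwiger's conjecture}, preprint,
September 2026, github.com/openai/math.

\bibitem{Pi} G.\ Pisier, {\it Remarques sur un r\'esultat non publi\'e de
B.\ Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.\ V,
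\'Ecole Polytechnique, 1981.

\bibitem{Sc} C.\ Schultz, {\it Graph colorings, spaces of edges and spaces of
circuits}, Adv.\ Math.\ {\bf 221} (2009), 1733--1756.

\bibitem{SZ} G.\ Simonyi, A.\ Zsb\'an, {\it On topological relaxations of
chromatic conjectures}, European J.\ Combin.\ {\bf 31} (2010), 2110--2119.

\bibitem{St} R.\ Steiner, {\it Hadwiger's conjecture and topological bounds},
arXiv:2312.17130.

\bibitem{Th} R.\ Thomas, {\it A Menger-like property of tree-width: the finite
case}, J.\ Combin.\ Theory Ser.\ B {\bf 48} (1990), 67--76.

\end{thebibliography}

\end{document}
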